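\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\Rd}{\mathbf{R}^d}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[A short proof of IU for fractional Schr\"odinger operators]{Intrinsic ultracontractivity for fractional Schr\"odinger operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Kaleta and Kulczycki on the operator $-(-\Delta)^{\alpha/2}-q$ in $\Rd$: the sharp two-sided estimate of the first eigenfunction and the characterization of intrinsic ultracontractivity. As in their work, $d\ge1$, $\alpha\in(0,2)$, and $q\ge0$ is any locally bounded potential tending to infinity. The proof rests on Dynkin's formula and the weight $(1+|x|^2)^{-(d+\alpha)/2}$. It uses no boundary Harnack inequality, no Green function or Poisson kernel of a ball, and no iteration of decay estimates.
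\end{abstract}

\maketitle

\section{Introduction and statement of results}

The purpose of this paper is to prove the main results of K. Kaleta and T. Kulczycki \cite{KK}, in their full generality, by a few applications of optional stopping.

Fix $d\ge1$ and $\alpha\in(0,2)$. Let $X_t$ be the L\'evy process in $\Rd$ with characteristic exponent $|\xi|^\alpha$, and let $\pr^x$ and $\ex^x$ refer to the starting point $x$. A \emph{potential} is a locally bounded Borel function $q:\Rd\to[0,\infty)$. We call it \emph{confining} if $q(x)\to\infty$ as $|x|\to\infty$. The operator $-(-\Delta)^{\alpha/2}-q$ generates the Feynman-Kac semigroup
\[
T_tf(x)=\ex^x[e_q(t)f(X_t)]=\int_{\Rd}u(t,x,y)f(y)\,dy,
\qquad e_q(t)=\exp\Big(-\int_0^tq(X_s)\,ds\Big).
\]
For confining $q$ the operators $T_t$ are compact on $L^2(\Rd)$. Their first eigenfunction $\varphi_1$, normalized in $L^2(\Rd)$, is bounded, continuous and strictly positive, and we write $T_t\varphi_1=e^{-\lambda_1t}\varphi_1$ (see Section 4). Following Davies and Simon \cite{DS}, we say that $(T_t)$ is \emph{intrinsically ultracontractive} (IU) if
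\[
u(t,x,y)\le C_{q,t}\,\varphi_1(x)\varphi_1(y),\qquad t>0,\quad x,y\in\Rd.
\]

For an open set $D$ let $\tau_D=\inf\{t>0:X_t\notin D\}$. We write $\one$ for the constant function $1$, and put
\[
\sigma_r=\tau_{\overline B(0,r)^c},\qquad
v(x)=\ex^x\Big[\int_0^{\tau_{B(x,1)}}e_q(s)\,ds\Big],\qquad
w(x)=(1+|x|^2)^{-(d+\alpha)/2}.
\]
Thus $\sigma_r$ is the hitting time of $\overline B(0,r)$, and $w(x)$ is comparable to $(1+|x|)^{-d-\alpha}$. The following two statements are Theorems 1 and 2 of \cite{KK}.

\begin{theorem}\label{th:eig}
For every confining potential $q$ there is a constant $C_q$ such that
\[
C_q^{-1}v(x)w(x)\le\varphi_1(x)\le C_q\,v(x)w(x),\qquad x\in\Rd.
\]
The same holds with $V\one(x)=\int_{\Rd}\int_0^\infty u(t,x,y)\,dt\,dy$ in place of $v(x)$.
\end{theorem}

\begin{theorem}\label{th:char}
For every confining potential $q$ the following are equivalent.
\begin{itemize}
\item[(i)] $(T_t)$ is IU.
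\item[(ii)] $u(t,x,y)\le C_{q,t}\,w(x)w(y)$ for all $t>0$ and $x,y\in\Rd$.
\item[(iii)] $\ex^x[t<\sigma_r;\,e_q(t)]\le C_{q,t}(1+r)^{-d-\alpha}$ for all $t>0$ and $|x|>r>0$.
\item[(iv)] $T_t\one(x)\le C_{q,t}\,w(x)$ for all $t>0$ and $x\in\Rd$.
\end{itemize}
\end{theorem}

For completeness we also derive the explicit criteria which are deduced from these theorems in \cite{KK}.

\begin{corollary}\label{cor:log}
Let $q$ be a confining potential. If $q(x)/\log|x|\to\infty$ as $|x|\to\infty$, then $(T_t)$ is IU. If $(T_t)$ is IU and $\epsilon>0$, then $(\sup_{B(x,\epsilon)}q)/\log|x|\to\infty$ as $|x|\to\infty$.
\end{corollary}

\begin{corollary}\label{cor:unit}
Let $q$ be a confining potential, and suppose that for some constant $M$ we have $1+q(y)\le M(1+q(x))$ whenever $|x-y|<1$. Then $\varphi_1$ is comparable to $w/(1+q)$, and $(T_t)$ is IU exactly when $q(x)/\log|x|\to\infty$ as $|x|\to\infty$.
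\end{corollary}

Let us describe the earlier proofs. The paper \cite{KK} followed the work of Kulczycki and Siudeja \cite{KuS} on relativistic processes, and its method is adapted from Kwa\'snicki \cite{Kw}. It first establishes a boundary Harnack inequality for $q$-harmonic functions in balls, uniform in $q$ and in the radius. This requires $q$-Green functions, the Ikeda-Watanabe formula, a regularized Poisson kernel and scaling. Two separate inductions, one for $\varphi_1$ and one for $T_t\one$, then raise the exponent of decay from $0$ to $d+\alpha$ in steps of at most $\alpha$. Kaleta and L\H{o}rinczi \cite{KL} extended the theory to a large class of L\'evy processes, using the estimates of harmonic functions from \cite{BKuK} and an infinite iteration. Chen and Wang \cite{CW} obtained criteria for IU of general symmetric jump processes from super Poincar\'e inequalities. Sharp estimates of the kernel $u$ itself are proved in \cite{KS,CKW} for potentials comparable to a radial profile. Ground states for solutions of stochastic equations with jumps are estimated in \cite{KRS} for potentials comparable on unit balls.

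Our proof has two ingredients which, as far as we know, are new. The first is the inequality
\begin{equation}\label{eq:key}
T_tw\le C_t\,v\,w,
\end{equation}
valid for every potential with the same constant. It turns $\varphi_1\le C_qw$ into the sharp upper bound, and it turns (iv) into (i). The second is a direct passage from (iii) to (iv). Splitting paths according to whether they hit a ball, whose radius is a small power of $|x|$, gives an integrable bound for $T_t\one$. One more application of $T_t$ then gives the exact exponent.

The other ideas are known. The bound $|(-\Delta)^{\alpha/2}w|\le Cw$ can be found in Bonforte and V\'azquez \cite[Lemma 2.1]{BV}. To get $\varphi_1\le C_qw$ we stop a martingale on hitting a ball, as in Carmona, Masters and Simon \cite{CMS}; supersolutions are used for a similar purpose in \cite{CW}. The proof of \eqref{eq:key} is a weighted version of the cut-off argument of Song and Wu \cite[Lemma 3.3]{SW}, which also appears in \cite{BKK} and \cite[Lemma 6]{KK}. From \cite{KK} we keep the idea of bounding $\varphi_1$ from below by one jump to $B(0,1)$, the treatment of paths which stay in $B(x,1)$, the comparison of $v$ with $V\one$, the truncation used for compactness, the routine steps in Theorem \ref{th:char}, and the derivation of the corollaries. All of these are proved below, and no result of \cite{KK} is assumed.

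Section 2 lists the textbook facts which we use. Section 3 contains the estimates which do not depend on $q$, including \eqref{eq:key}, and Section 4 deals with compactness. The theorems and Corollary \ref{cor:log} are proved in Section 5, and Corollary \ref{cor:unit} in Section 6.

\section{Preliminaries}

The letter $C$ stands for a positive finite constant, which may differ at each occurrence. It depends only on $d$, $\alpha$ and its subscripts.

The transition density of $X_t$ satisfies $p(t,z)\le C\min\{t^{-d/\alpha},t|z|^{-d-\alpha}\}$, by \cite[Theorem 2.1]{BG} and scaling. For any potential, $(T_t)$ is a strongly continuous semigroup of self-adjoint contractions on $L^2(\Rd)$. Its kernel $u(t,\cdot,\cdot)$ is continuous, symmetric and strictly positive, and satisfies the Chapman-Kolmogorov equation; see \cite[Theorem 2.5]{DC} and \cite[Section 3.2]{CZ}. Since $q\ge0$,
\begin{equation}\label{eq:u}
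u(t,x,y)\le p(t,x-y)\le C_t\,w(x-y).
\end{equation}

The L\'evy density of $X_t$ is $\nu(z)=\cA|z|^{-d-\alpha}$, with $\cA=\cA(d,\alpha)>0$. Let $C_b^2$ be the class of $C^2$ functions which are bounded together with their first and second derivatives. For $g\in C_b^2$ the function
\[
Lg(y)=-(-\Delta)^{\alpha/2}g(y)=\frac12\int_{\Rd}\big(g(y+z)+g(y-z)-2g(y)\big)\nu(z)\,dz
\]
is bounded, and $M_t=g(X_t)-g(X_0)-\int_0^tLg(X_s)\,ds$ is a martingale by It\^o's formula \cite[Section 4.4]{A}. We need Dynkin's formula in the following form: for $g\in C_b^2$ and $\tau=\tau_{B(x,1)}$,
\begin{equation}\label{eq:dynkin}
\ex^x[e_q(\tau)g(X_\tau)]=g(x)+\ex^x\Big[\int_0^\tau e_q(s)(Lg-qg)(X_s)\,ds\Big].
\end{equation}
Indeed, integration by parts gives
\[
e_q(t)g(X_t)=g(X_0)+\int_0^te_q(s)(Lg-qg)(X_s)\,ds+\int_0^te_q(s)\,dM_s.
\]
The last term is a martingale, since $e_q\le1$ and $M$ is bounded on bounded time intervals. Take expectations at time $t\wedge\tau$ and let $t\to\infty$. Dominated convergence applies because $q$ is bounded on $B(x,1)$ and $\ex^x\tau=\ex^0\tau_{B(0,1)}<\infty$: the process leaves the ball no later than the exponential time of its first jump of length greater than $2$. Note also that $v\le\ex^0\tau_{B(0,1)}$.

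Finally, the weight $w$ is integrable, $w\le1$, $|\nabla w|+|D^2w|\le Cw$, and
\begin{equation}\label{eq:w}
w(y)\le Cw(x)\qquad\text{if }|y|\ge|x|/2\text{ or }|y-x|\le1.
\end{equation}
At least one of $|y|$ and $|x-y|$ is not less than $|x|/2$. Hence $w(y)w(x-y)\le Cw(x)(w(y)+w(x-y))$, and so $w*w\le Cw$.

\section{Uniform estimates}

In this section $q$ is an arbitrary potential, and no constant depends on it.

\begin{lemma}\label{lm:L}
If $g\in C_b^2$ and $|g|+|D^2g|\le w$, then $|Lg|\le Cw$.
\end{lemma}

\begin{proof}
For $|z|\le1$ use Taylor's formula and \eqref{eq:w}, and for $|z|>1$ use $\nu(z)\le Cw(z)$. This gives
\[
|Lg(y)|\le Cw(y)\int_{|z|\le1}|z|^2\nu(z)\,dz+C\,(w*w)(y)+Cw(y)\|w\|_1\le Cw(y).\qedhere
\]
\end{proof}

In particular, we may fix $K=K(d,\alpha)>0$ such that $Lw\le Kw$. The integration by parts from Section 2, with the constant potential $K$, shows that
\[
Y_t=e^{-Kt}w(X_t)
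\]
is a nonnegative supermartingale. On $\{\sigma_r<\infty\}$ we have $|X_{\sigma_r}|\le r$, so $w(X_{\sigma_r})\ge(1+r)^{-d-\alpha}$. Optional stopping therefore yields
\begin{equation}\label{eq:hit}
\ex^x\big[e^{-K\sigma_r}\big]\le(1+r)^{d+\alpha}w(x),\qquad x\in\Rd,\quad r>0.
\end{equation}

\begin{lemma}\label{lm:key}
Let $x\in\Rd$ and $\tau=\tau_{B(x,1)}$. For $f=\one$ and for $f=w$ we have
\begin{equation}\label{eq:exit}
\ex^x[e_q(\tau)f(X_\tau)]\le C\,v(x)f(x).
\end{equation}
Moreover, \eqref{eq:key} holds for every $t>0$.
\end{lemma}

\begin{proof}
Fix a smooth function $\eta:\Rd\to[0,1]$ with $\eta(0)=0$ and $\eta=1$ outside $B(0,1)$. Put $g(y)=\eta(y-x)f(y)$. Then $|Lg|\le Cf$ with $C$ independent of $x$. For $f=\one$ this holds because $L\eta$ is bounded, and for $f=w$ it follows from the Leibniz rule and Lemma \ref{lm:L}. Since $qg\ge0$, we get from \eqref{eq:w} that
\[
Lg-qg\le Cf(x)\quad\text{on }B(x,1).
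\]
Also $g(x)=0$ and $g(X_\tau)=f(X_\tau)$. Thus \eqref{eq:dynkin} gives \eqref{eq:exit}.

Since $e_q$ is adapted and nonincreasing, $e_q(t)Y_t$ is a supermartingale too. Comparing its expectations at times $t$ and $t\wedge\tau$, we obtain
\[
e^{-Kt}T_tw(x)\le\ex^x[t<\tau;\,e_q(t)w(X_t)]+\ex^x[e_q(\tau)w(X_\tau)].
\]
On $\{t<\tau\}$ we have $w(X_t)\le Cw(x)$ and $e_q(t)\le t^{-1}\int_0^\tau e_q(s)\,ds$. So the first term is at most $Ct^{-1}v(x)w(x)$. The second is at most $Cv(x)w(x)$ by \eqref{eq:exit}.
\end{proof}

\section{Compactness of $T_t$}

\begin{lemma}\label{lm:compact}
If $q$ is confining, then $T_t$ is compact on $L^2(\Rd)$ for each $t>0$, and $V\one$ is bounded.
\end{lemma}

\begin{proof}
The paths of $X$ are bounded on $[0,t]$, so by dominated convergence
\[
T_t\one(x)=\ex^0\Big[\exp\Big(-\int_0^tq(x+X_s)\,ds\Big)\Big]\to0\qquad\text{as }|x|\to\infty.
\]
The Cauchy-Schwarz inequality gives $|T_tf|^2\le T_t\one\cdot(p(t,\cdot)*|f|^2)$. Hence $\chi_{B(0,r)}T_t\to T_t$ in operator norm as $r\to\infty$. Each $\chi_{B(0,r)}T_t$ is a Hilbert-Schmidt operator by \eqref{eq:u}, so $T_t$ is compact.

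Next choose $R$ such that $T_1\one\le\frac12+\chi_{B(0,R)}$. For $s$ large enough,
\[
T_{s+1}\one\le\tfrac12+Cs^{-d/\alpha}R^d\le\tfrac34.
\]
Then $T_t\one\le(3/4)^k$ for $t\ge k(s+1)$, $k=0,1,\dots$, and $V\one=\int_0^\infty T_t\one\,dt\le4(s+1)$.
\end{proof}

The norm of a compact self-adjoint operator with a strictly positive kernel is a simple eigenvalue with an almost everywhere positive eigenfunction \cite[Theorem XIII.43]{RS}. This defines $\varphi_1$ and $\lambda_1\ge0$. By \eqref{eq:u} and the continuity of $u$, each $T_t$ maps $L^2$ functions to bounded functions, and bounded functions to continuous ones. So $\varphi_1$ has a bounded, continuous, strictly positive version, for which $T_t\varphi_1=e^{-\lambda_1t}\varphi_1$ holds at every point.

\section{Intrinsic ultracontractivity of $T_t$}

\begin{proof}[Proof of Theorem \ref{th:eig}]
By the Markov property, $N_t=e^{\lambda_1t}e_q(t)\varphi_1(X_t)$ is a nonnegative right-continuous martingale. We write $\tau=\tau_{B(x,1)}$.

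\emph{Upper bound.} Choose $R>0$ such that $q(y)\ge\lambda_1+K$ for $|y|>R$. Then
\[
\varphi_1(x)=\ex^x[N_{t\wedge\sigma_R}]\le\|\varphi_1\|_\infty\,\ex^x\big[e^{-K(t\wedge\sigma_R)}\big].
\]
Letting $t\to\infty$ and using \eqref{eq:hit}, we get $\varphi_1\le C_qw$. Now \eqref{eq:key} gives
\[
\varphi_1=e^{\lambda_1}T_1\varphi_1\le C_qT_1w\le C_q\,vw.
\]

\emph{Lower bound.} On $B(0,2)$ the bound holds because $vw$ is bounded and $\varphi_1$ is bounded away from zero there. Fix a nonzero $\psi\in C_c^\infty(B(0,1))$ with $0\le\psi\le\varphi_1$. If $|x|\ge2$ and $y\in B(x,1)$, then $\psi(y)=0$ and
\[
L\psi(y)=\int_{\Rd}\psi(z)\nu(z-y)\,dz\ge\cA\|\psi\|_1(2|x|)^{-d-\alpha}\ge C_q^{-1}w(x).
\]
By optional stopping, the inequality $\lambda_1\ge0$, and \eqref{eq:dynkin},
\[
\varphi_1(x)\ge\ex^x[N_\tau]\ge\ex^x[e_q(\tau)\psi(X_\tau)]
=\ex^x\Big[\int_0^\tau e_q(s)L\psi(X_s)\,ds\Big]\ge C_q^{-1}v(x)w(x).
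\]

Finally, the strong Markov property gives $V\one(x)=v(x)+\ex^x[e_q(\tau)V\one(X_\tau)]$. Hence $v\le V\one\le C_qv$, by Lemma \ref{lm:compact} and \eqref{eq:exit} with $f=\one$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:char}]
(i) $\Rightarrow$ (ii). This follows from $\varphi_1\le C_qw$.

(ii) $\Rightarrow$ (iii). Integrating (ii) in $y$, we get for $|x|>r$
\[
\ex^x[t<\sigma_r;\,e_q(t)]\le T_t\one(x)\le C_{q,t}\,w(x)\le C_{q,t}(1+r)^{-d-\alpha}.
\]

(iii) $\Rightarrow$ (iv). Fix an integer $n>(d+\alpha)/\alpha$ and put $\theta=1-1/n$. Then $\theta(d+\alpha)>d$ and $2\theta\ge1$. Thus $w^\theta$ is integrable and $w^{2\theta}\le w$.

Let $S_r(t)=\sup_{|x|>r}\ex^x[t<\sigma_r;\,e_q(t)]$. Since $|X_s|>r$ on $\{0<s<\sigma_r\}$, the Markov property gives $S_r(s+t)\le S_r(s)S_r(t)$. By (iii) at time $t/n$ and by \eqref{eq:hit}, for $|x|>r>0$ we have
\begin{align*}
T_t\one(x)&\le S_r(t/n)^n+\pr^x(\sigma_r\le t)\\
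&\le C_{q,t}(1+r)^{-n(d+\alpha)}+e^{Kt}(1+r)^{d+\alpha}w(x).
\end{align*}
For $x\ne0$ define $r$ by $(1+r)^{d+\alpha}=w(x)^{-1/n}$. This means $1+r=(1+|x|^2)^{1/(2n)}$, so $0<r<|x|$. We obtain
\begin{equation}\label{eq:theta}
T_t\one(x)\le C_{q,t}\,w(x)^\theta,
\end{equation}
which is also trivially true for $x=0$.

Now apply $T_t$ to \eqref{eq:theta} and split the integral at $|y|=|x|/2$. If $|y|\le|x|/2$, then $u(t,x,y)\le C_tw(x)$ by \eqref{eq:u} and \eqref{eq:w}. If $|y|>|x|/2$, then $w(y)\le Cw(x)$. Therefore
\[
T_{2t}\one(x)\le C_{q,t}\int_{\Rd}u(t,x,y)w(y)^\theta\,dy
\le C_{q,t}\big(w(x)\|w^\theta\|_1+w(x)^\theta\,T_t\one(x)\big).
\]
By \eqref{eq:theta} and $w^{2\theta}\le w$, the right-hand side is at most $C_{q,t}\,w(x)$. As $t>0$ is arbitrary, (iv) follows.

(iv) $\Rightarrow$ (i). By (iv), \eqref{eq:key} and the lower bound in Theorem \ref{th:eig},
\[
T_{2t}\one\le C_{q,t}\,T_tw\le C_{q,t}\,vw\le C_{q,t}\,\varphi_1.
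\]
Since $u$ is symmetric and $u(t,\cdot,\cdot)\le C_t$, we conclude that for every $t>0$
\begin{align*}
u(5t,x,y)&=\int_{\Rd}\int_{\Rd}u(2t,x,z)\,u(t,z,z')\,u(2t,z',y)\,dz\,dz'\\
&\le C_t\,T_{2t}\one(x)\,T_{2t}\one(y)\le C_{q,t}\,\varphi_1(x)\varphi_1(y).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
The expectation in (iii) is at most $\exp(-t\inf_{|y|>r}q(y))\le1$. If $q(y)/\log|y|\to\infty$, this exponential is at most $(1+r)^{-d-\alpha}$ for large $r$, so (iii) holds.

Conversely, if $(T_t)$ is IU, then (iv) gives
\[
\pr^0(\tau_{B(0,\epsilon)}>t)\exp\Big(-t\sup_{B(x,\epsilon)}q\Big)\le T_t\one(x)\le C_{q,t}\,w(x).
\]
By right-continuity of paths, the probability on the left is positive for all small $t>0$. Taking logarithms, we get $\liminf_{|x|\to\infty}(\sup_{B(x,\epsilon)}q)/\log|x|\ge(d+\alpha)/t$. Now let $t\to0$.
\end{proof}

\section{Potentials comparable on unit balls}

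\begin{proof}[Proof of Corollary \ref{cor:unit}]
Let $a$ and $b$ be the infimum and the supremum of $q$ over $B(x,1)$, and let $\tau=\tau_{B(0,1)}$. From the definition of $v$ we have $v(x)\le\ex^0\tau$ and $av(x)\le1$, so $v(x)\le C/(1+a)$. Since $e^{-bs}$ is nonincreasing in $s$,
\[
v(x)\ge\ex^0\Big[\int_0^{\tau\wedge1}e^{-bs}\,ds\Big]\ge\ex^0[\tau\wedge1]\int_0^1e^{-bs}\,ds\ge\frac{\ex^0[\tau\wedge1]}{1+b}.
\]
By assumption, $1+a$ and $1+b$ are within a factor $M$ of $1+q(x)$. The first assertion now follows from Theorem \ref{th:eig}, and the second from Corollary \ref{cor:log} with $\epsilon=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D. Applebaum, \emph{L\'evy Processes and Stochastic Calculus}, 2nd ed., Cambridge University Press, 2009.

\bibitem{BG} R. M. Blumenthal, R. K. Getoor, \emph{Some theorems on stable processes}, Trans. Amer. Math. Soc. 95 (1960), 263--273.

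\bibitem{BKK} K. Bogdan, T. Kulczycki, M. Kwa\'snicki, \emph{Estimates and structure of $\alpha$-harmonic functions}, Probab. Theory Related Fields 140 (2008), 345--381.

\bibitem{BKuK} K. Bogdan, T. Kumagai, M. Kwa\'snicki, \emph{Boundary Harnack inequality for Markov processes with jumps}, Trans. Amer. Math. Soc. 367 (2015), 477--517.

\bibitem{BV} M. Bonforte, J. L. V\'azquez, \emph{Quantitative local and global a priori estimates for fractional nonlinear diffusion equations}, Adv. Math. 250 (2014), 242--284.

\bibitem{CMS} R. Carmona, W. C. Masters, B. Simon, \emph{Relativistic Schr\"odinger operators: asymptotic behavior of the eigenfunctions}, J. Funct. Anal. 91 (1990), 117--142.

\bibitem{CKW} X. Chen, K. Kaleta, J. Wang, \emph{Heat kernels and Green functions for fractional Schr\"odinger operators with confining potentials}, arXiv:2502.11320.

\bibitem{CW} X. Chen, J. Wang, \emph{Intrinsic ultracontractivity of Feynman-Kac semigroups for symmetric jump processes}, J. Funct. Anal. 270 (2016), 4152--4195.

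\bibitem{CZ} K. L. Chung, Z. Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, 1995.

\bibitem{DS} E. B. Davies, B. Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. 59 (1984), 335--395.

\bibitem{DC} M. Demuth, J. A. van Casteren, \emph{Stochastic Spectral Theory for Selfadjoint Feller Operators}, Birkh\"auser, 2000.

\bibitem{KK} K. Kaleta, T. Kulczycki, \emph{Intrinsic ultracontractivity for Schr\"odinger operators based on fractional Laplacians}, Potential Anal. 33 (2010), 313--339; arXiv:0904.4386 (whose numbering we use).

\bibitem{KL} K. Kaleta, J. L\H{o}rinczi, \emph{Pointwise eigenfunction estimates and intrinsic ultracontractivity-type properties of Feynman-Kac semigroups for a class of L\'evy processes}, Ann. Probab. 43 (2015), 1350--1398.

\bibitem{KS} K. Kaleta, R. L. Schilling, \emph{Progressive intrinsic ultracontractivity and heat kernel estimates for non-local Schr\"odinger operators}, J. Funct. Anal. 279 (2020), 108606.

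\bibitem{KRS} T. Kulczycki, M. Ryznar, K. Sztonyk, \emph{Ground states of Feynman-Kac operators for L\'evy-type processes}, arXiv:2612.14863.

\bibitem{KuS} T. Kulczycki, B. Siudeja, \emph{Intrinsic ultracontractivity of the Feynman-Kac semigroup for relativistic stable processes}, Trans. Amer. Math. Soc. 358 (2006), 5025--5057.

\bibitem{Kw} M. Kwa\'snicki, \emph{Intrinsic ultracontractivity for stable semigroups on unbounded open sets}, Potential Anal. 31 (2009), 57--77.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{SW} R. Song, J.-M. Wu, \emph{Boundary Harnack principle for symmetric stable processes}, J. Funct. Anal. 168 (1999), 403--427.

\end{thebibliography}

\end{document}
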